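\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{relemtwo}{Lemma~\ref{lem:two}}
\newtheorem*{relemgreedy}{Lemma~\ref{lem:greedy}}

\newcommand{\ZP}{Z_{\mathrm{Potts}}}
\newcommand{\ZT}{Z_{\mathrm{Tutte}}}
\newcommand{\Norm}{\textsc{Factor-}K\textsc{-NormPlanarPotts}}
\newcommand{\Argu}{\textsc{Distance-}\pi/3\textsc{-ArgPlanarPotts}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\prob}[3]{\begin{description}\setlength{\itemsep}{-0.7ex}
\item[Name:]#1\item[Instance:]#2\item[Output:]#3\end{description}}

\title{A short proof that the complex-valued Potts model\\ is hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galanis, Goldberg and Herrera-Poyatos proved that approximating the norm or the argument of the $q$-state Potts partition function of a planar graph is \#P-hard for every $q\ge3$ and every non-real algebraic edge interaction, apart from two tractable points. We give a short elementary proof. The main observation is that two fixed gadgets, repeated in parallel and in series, converge exponentially fast to the integer weights $0$ and $1-q$. These two weights suffice for a reduction from counting proper colourings, and that reduction takes place over the rationals. The proof uses no density argument in the complex plane, no height bounds and no lattice reduction.
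\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph, possibly with loops and parallel edges. A configuration of the $q$-state Potts model is a map $\sigma\colon V\to[q]$, and $\mathrm{mon}(\sigma)$ is the number of edges whose ends receive equal spins. The partition function with edge interaction $y$ is
\[
\ZP(G;q,y)=\sum_{\sigma\colon V\to[q]}y^{\mathrm{mon}(\sigma)}.
\]
At $y=0$ it counts proper $q$-colourings. It is the value at $\gamma=y-1$ of the Tutte polynomial
\[
\ZT(G;q,\gamma)=\sum_{S\subseteq E}q^{\kappa(S)}\gamma^{|S|},
\]
where $\kappa(S)$ counts the components of $(V,S)$; see~\cite{Sokal}.

Exact evaluation was classified by Jaeger, Vertigan and Welsh~\cite{JVW}, and on planar graphs by Vertigan~\cite{Vertigan}. At many real parameters even approximation is \#P-hard, as shown by Goldberg and Jerrum~\cite{GJsign} and by Kuperberg~\cite{Kuperberg}. Goldberg and Guo~\cite{GG} treated complex $y$ for $q=2$. Galanis, Goldberg and Herrera-Poyatos~\cite{GGH} then settled all non-real $y$ for all $q\ge3$, on planar graphs. Bencs, Huijben and Regts~\cite{BHR} later gave a cleaner reduction that also handles non-real $q$, and their framework has been adapted to the reliability polynomial~\cite{BPR}. The purpose of this paper is to give a much shorter proof of the main theorem of~\cite{GGH}.

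\subsection{Main results}

Fix an integer $q\ge3$, an algebraic number $y$ and a real $K>1$. The two problems are those of~\cite{GGH}. In both, every rational answer is acceptable when $\ZP(G;q,y)=0$.

\prob{$\Norm(q,y)$.}{A planar graph $G$.}{A rational $N$ with $N/K\le|\ZP(G;q,y)|\le KN$.}
\prob{$\Argu(q,y)$.}{A planar graph $G$.}{A rational within $\pi/3$ of some argument of $\ZP(G;q,y)$.}

Hardness is with respect to polynomial-time Turing reductions. Write $\omega=e^{2\pi i/3}$.

\begin{theorem}[{\cite[Theorem 1]{GGH}}]\label{thm:main}
For every integer $q\ge3$, every non-real algebraic $y$ and every $K>1$, both $\Norm(q,y)$ and $\Argu(q,y)$ are \#P-hard, except when $q=3$ and $y\in\{\omega,\omega^2\}$. At these two points $\ZP$ can be computed exactly in polynomial time.
\end{theorem}

The same proof gives the hardness result of~\cite{GGH} for real interactions.

\begin{theorem}[{\cite[Theorem 2]{GGH}}]\label{thm:real}
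For every integer $q\ge3$ and every $K>1$, both problems are \#P-hard at every algebraic $y\in(1-q,0)$ with $(q,y)\ne(4,-1)$.
\end{theorem}

The only external result used for these theorems is that exactly counting the proper $q$-colourings of a planar graph is \#P-hard~\cite{Vertigan}.

\subsection{Consequences for the Tutte polynomial}

A few changes, given in Section~\ref{sec:further}, extend the proof to non-integer $q$. As in the problem definitions of~\cite{GGH}, the parameter $q$ is algebraic.

\begin{theorem}[{\cite[Theorem 4]{GGH}}]\label{thm:tutte}
Theorem~\ref{thm:main} holds for every real algebraic $q>2$, with $\ZT(G;q,y-1)$ in place of $\ZP(G;q,y)$.
\end{theorem}

We do not reprove the separate result of~\cite{GGH} on the Ising model of non-planar graphs, since our construction needs $|1-q|>1$.

\section{Proof outline}\label{sec:outline}

\subsection{Gadgets}

In a \emph{weighted graph} $G$ each edge has its own interaction, called its weight. The weight of a configuration is the product of the weights of its monochromatic edges, and $Z(G)$ is the sum over all configurations. A \emph{$y$-graph} has all weights equal to $y$, so its partition function is $\ZP$. A \emph{basic} graph has all weights in $\{0,1-q\}$.

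A \emph{gadget} is a weighted two-terminal series-parallel graph. Fix the spins of its terminals and sum the weights of all configurations that extend them. By symmetry the result takes one value $a$ when the two spins agree and one value $b$ when they differ. If $b\neq0$, the gadget \emph{implements} the weight $a/b$. We also put
\[
\lambda=a+(q-1)b,\qquad \mu=a-b.
\]

\subsection{Approximate shifts}

Call $y$ \emph{admissible} if Theorem~\ref{thm:main} or Theorem~\ref{thm:real} asserts hardness at $(q,y)$. The position of $y$ in the complex plane enters the proof only through the following lemma.

\begin{lemma}\label{lem:two}
If $y$ is admissible, then there are $y$-gadgets $F_0$ and $F_1$ whose parameters satisfy $|a_0|<|b_0|$ and $|\lambda_1|<|\mu_1|$.
\end{lemma}

Many copies of $F_0$ in parallel implement a weight exponentially close to $0$. Many copies of $F_1$ in series implement a weight exponentially close to $1-q$. In the language of~\cite{GGH}, these are polynomial-time approximate shifts. They let us work with basic graphs, which do not depend on $y$ and which approximate every rational weight.

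\begin{lemma}\label{lem:greedy}
Given rationals $w$ and $\eps>0$, one can compute in polynomial time a basic gadget, together with its parameter $b$, such that $b>0$ and $|a/b-w|\le\eps$.
\end{lemma}

\subsection{The reduction}

We count the colourings of a planar graph by inserting its edges one at a time. Suppose that there are $A$ colourings before an edge is inserted, and that the edge destroys $B$ of them. We know $A$ and want $B$. Give the old edges weight $0$ and the new edge weight $1-A/t$. The partition function is then a known multiple of $t-B$. The argument oracle reveals the sign of $t-B$, and the norm oracle reveals its order of magnitude. Either one locates the integer $B$ with polynomially many choices of $t$.

Several ingredients come from earlier work. Searching for the edge weight at which the partition function vanishes is due to Goldberg and Jerrum~\cite{GJsign}, and was adapted to norms in~\cite{GG}. Aaronson and Arkhipov~\cite{AA} used a related search for the permanent. Lemma~\ref{lem:greedy} is a version of the greedy construction in~\cite{GJplanar,GJsign}. The edge-by-edge reduction from Vertigan's theorem, the limit $1-q$ and the perturbation estimate all appear in~\cite{GGH}, where a gadget like $F_1$ is found by a case analysis on the argument of $y$.

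The simplification comes from passing to the two integer limits first. In~\cite{GGH} the real line is reached through an infinite product whose arguments are tuned to cancel. Its value is not known to be algebraic, which calls for a theory of shifts between polynomial-time computable numbers. In~\cite{BHR} one approximates arbitrary complex weights and searches in two dimensions. Both proofs then bound the sizes of algebraic numbers and reconstruct them from approximations. Theorems~\ref{thm:main} and~\ref{thm:real} need none of these steps.

\section{Preliminaries}\label{sec:pre}

Until Section~\ref{sec:further}, $q\ge3$ is a fixed integer. Rationals are written in binary, and implicit constants may depend on $q$, $y$ and $K$.

\subsection{Series and parallel compositions}

The following facts are standard~\cite{Sokal}. The \emph{matrix} of a gadget is the $q\times q$ matrix with $a$ on the diagonal and $b$ elsewhere. It has eigenvalue $\lambda$ on the all-ones vector and eigenvalue $\mu$ on the vectors with sum zero, and
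\begin{equation}\label{eq:ab}
b=(\lambda-\mu)/q,\qquad a=b+\mu.
\end{equation}
A single edge of weight $w$ has $a=w$ and $b=1$. Parallel composition multiplies matrices entrywise, and series composition takes their matrix product. Hence
\begin{quote}
\emph{$a$ and $b$ multiply in parallel, while $\lambda$ and $\mu$ multiply in series.}
\end{quote}
Substituting a gadget for an edge preserves planarity. If the gadget implements the weight of that edge, the substitution multiplies $Z$ by $b$.

\subsection{Exact hardness}

We use the following special case of Vertigan's classification.

\begin{theorem}[{\cite[Theorem 5.1]{Vertigan}}]\label{thm:vertigan}
Let $q>2$ and $\gamma$ be real algebraic numbers with $\gamma=-1$ or $\gamma>0$. Then computing $\ZT(G;q,\gamma)$ exactly for planar $G$ is \#P-hard.
\end{theorem}

For integer $q$, the case $\gamma=-1$ is the number of proper $q$-colourings, which we denote by $P(G)$.

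\section{Approximate shifts through two integer weights}\label{sec:shifts}

\subsection{The two gadgets}

\begin{lemma}\label{lem:semigroup}
Let $S\subseteq\mathbb C$ be closed under multiplication. Suppose that $S$ contains a number outside $[0,\infty)$ and a number of modulus greater than $1$. Then the real parts of the elements of $S$ are unbounded both above and below.
\end{lemma}

\begin{proof}
Some $z\in S$ has both properties. Indeed, take $u\in S$ with $|u|>1$. If $u\notin[0,\infty)$, let $z=u$. Otherwise multiply an element of $S\setminus[0,\infty)$ by a large power of $u$.

If $z$ is negative, its powers prove the lemma. Otherwise $z=|z|e^{\pm i\theta}$ with $0<\theta<\pi$. The arguments of $z,z^2,\dots$ go round the circle in steps of $\theta$, so they enter every closed arc of length $\theta$ infinitely often. Taking the arcs centred at $0$ and at $\pi$, we see that each of $\re z^k\ge|z|^k\cos(\theta/2)$ and $\re z^k\le-|z|^k\cos(\theta/2)$ holds for infinitely many $k$.
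\end{proof}

\begin{relemtwo}
If $y$ is admissible, then there are $y$-gadgets $F_0$ and $F_1$ whose parameters satisfy $|a_0|<|b_0|$ and $|\lambda_1|<|\mu_1|$.
\end{relemtwo}

\begin{proof}
Let $Y=\{a/b: b\ne0\}$ and $X=\{\lambda/\mu:\mu\ne0\}$, where both sets range over all $y$-gadgets. Both are closed under multiplication. We must show that both meet the open unit disc.

By~\eqref{eq:ab}, the involution
\[
f(z)=\frac{z+q-1}{z-1}
\]
exchanges $Y\setminus\{1\}$ and $X\setminus\{1\}$. A single edge gives $y\in Y$ and $x:=f(y)\in X$, and neither of these lies in $[0,\infty)$. Comparing the distances from $z$ to $1-q$ and to $1$ shows that
\begin{equation}\label{eq:half}
|f(z)|-1\quad\text{has the same sign as}\quad\re z-(1-q/2).
\end{equation}

Call a set \emph{large} if it contains a number of modulus greater than $1$. If one of $X,Y$ is large, then by Lemma~\ref{lem:semigroup} and~\eqref{eq:half} the other is large and also meets the open unit disc. Applying this twice, we are done as soon as one of the sets is large.

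Suppose that neither is large, so $|x|,|y|\le1$. If some $z\in\{x,y\}$ had $|z|<1$, then $f(z^k)\to1-q$ would make one of the sets large. So $|x|=|y|=1$, and~\eqref{eq:half} gives $\re y=1-q/2$. Hence $(q,y)$ is $(3,\omega)$, $(3,\omega^2)$ or $(4,-1)$, and none of these is admissible.
\end{proof}

\subsection{From basic graphs to $y$-graphs}

Fix an admissible $y$. The gadgets $F_0$ and $F_1$ depend only on $q$ and $y$, so they are constants of the reduction. A \emph{scale} is a number $c=r\,b_0^{-i}\mu_1^{-j}$, given by a non-zero rational $r$ and by integers $i,j\ge0$ in unary. Since $b_0$ and $\mu_1$ are fixed non-zero algebraic numbers, in polynomial time we can estimate $|c|$ within a factor of $2$ and an argument of $c$ within $\pi/24$.

\begin{lemma}\label{lem:limit}
Given a planar basic graph $G$ and a rational $\eps>0$, one can compute in polynomial time a planar $y$-graph $H$ and a scale $c$ with $|cZ(H)-Z(G)|\le\eps$.
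\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices and $m$ edges. Put $y_0=a_0/b_0$ and $x_1=\lambda_1/\mu_1$, and fix a rational $\rho\in(0,1)$ with $|y_0|,|x_1|\le\rho$. Form $H$ by replacing each edge of $G$ as in the table. The last two columns describe the matrix of the replacement after multiplication by the stated factor; the second row uses~\eqref{eq:ab}.
\[
\begin{array}{c|c|c|c|c}
\text{weight}&\text{replacement}&\text{factor}&\text{diagonal}&\text{off-diagonal}\\ \hline
0&k\text{ copies of }F_0\text{ in parallel}&b_0^{-k}&y_0^k&1\\
1-q&k\text{ copies of }F_1\text{ in series}&-q\mu_1^{-k}&1-q-x_1^k&1-x_1^k
\end{array}
\]
Let $c$ be the product of the factors over all edges. Then $cZ(H)$ and $Z(G)$ are both sums, over the $q^n$ configurations of $G$, of products of $m$ matrix entries. Corresponding entries differ by at most $\rho^k$, and all entries have modulus at most $q$. Changing one entry at a time gives
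\[
|cZ(H)-Z(G)|\le m\,q^{n+m}\rho^k .
\]
This is at most $\eps$ for some $k=O(1+n+m+|\log\eps|)$.
\end{proof}

\subsection{Rational weights from basic gadgets}

\begin{relemgreedy}
Given rationals $w$ and $\eps>0$, one can compute in polynomial time a basic gadget, together with its parameter $b$, such that $b>0$ and $|a/b-w|\le\eps$.
\end{relemgreedy}

\begin{proof}
For $w=0$ take a single edge, so assume $w\ne0$. For $j\ge1$, let $\Pi_j$ be the path with $2j+1$ edges of weight $0$. It has $\lambda=(q-1)^{2j+1}$ and $\mu=-1$. By~\eqref{eq:ab}, its parameter $b$ and the weight that it implements are
\[
\beta_j=\frac{(q-1)^{2j+1}+1}{q}>1\qquad\text{and}\qquad u_j=1-\frac1{\beta_j}\in(0,1).
\]

Start with $k$ parallel edges of weight $1-q$, where $k\ge1$ is least with $(1-q)^k/w\ge1$. Let $R$ denote the weight currently implemented, divided by $w$. In round $j=1,\dots,L$, add as many copies of $\Pi_j$ in parallel as possible while keeping $R\ge1$. Each copy multiplies $R$ by $u_j$, so after round $j$ we have
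\[
1\le R<1/u_j.
\]
The final error is therefore below $|w|/(\beta_L-1)$. This is at most $\eps$ for some $L=O(1+|\log(|w|/\eps)|)$.

Both $k$ and the number of paths added in round $1$ are $O(1+|\log|w||)$. Round $j+1$ adds fewer than $\log u_j/\log u_{j+1}$ paths. This ratio converges to $(q-1)^2$, so it is bounded. Hence the gadget has polynomial size and is found in polynomial time. Its parameter $b$ is the product of the numbers $\beta_j$ over the paths used.
\end{proof}

\section{Hardness results}\label{sec:hard}

Let $e$ be an edge of a planar graph $G$, and put $A=P(G\setminus e)$ and $B=P(G/e)$. Then $B$ counts the proper colourings of $G\setminus e$ in which the ends of $e$ agree. So $0\le B\le A$ and $P(G)=A-B$. If $e$ has weight $w$ and every other edge has weight $0$, the partition function is
\begin{equation}\label{eq:linear}
A+(w-1)B.
\end{equation}
In the next two lemmas $y$ is admissible, $A>0$, and the algorithm is given $G$, $e$ and $A$.

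\subsection{Reducing exact counting to approximation}

\begin{lemma}\label{lem:query}
Given rationals $t,\eps>0$, one can compute in polynomial time a planar $y$-graph $H$ and a scale $c$ with $|cZ(H)-(t-B)|\le\eps$.
\end{lemma}

\begin{proof}
Let $w=1-A/t$. Lemma~\ref{lem:greedy} gives a basic gadget with known $b>0$ that implements some $\hat w$ with $|\hat w-w|\le\eps/(2t)$. Substitute it for $e$, and give every other edge weight $0$. The result is a planar basic graph $G'$. With $r=t/(Ab)$, equation~\eqref{eq:linear} gives
\[
rZ(G')=\frac tA\bigl(A+(\hat w-1)B\bigr)=t-B+t(\hat w-w)\frac BA .
\]
The last term has modulus at most $\eps/2$. Apply Lemma~\ref{lem:limit} to $G'$ with accuracy $\eps/(2r)$, and multiply the resulting scale by $r$.
\end{proof}

\begin{lemma}\label{lem:search}
Given a rational $\eta\in(0,1)$ and an oracle for either $\Argu(q,y)$ or $\Norm(q,y)$, one can compute $B$ to within $\eta$ in polynomial time.
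\end{lemma}

\begin{proof}
\emph{The argument oracle.} For $t>0$, apply Lemma~\ref{lem:query} with $\eps=\eta/20$. Let $\varphi$ be the oracle's answer on $H$ plus our estimate of an argument of $c$. Suppose that $|t-B|\ge\eta/2$. Then $cZ(H)$ is non-zero, and it makes an angle of at most $\arcsin(1/10)<\pi/24$ with the real number $t-B$. So $\varphi$ is within $\pi/3+\pi/24+\pi/24=5\pi/12$ of an argument of $t-B$. Thus $\cos\varphi$ has the sign of $t-B$, and $|\cos\varphi|>1/4$. Computing $\cos\varphi$ to within $1/4$ therefore gives a guess at the sign of $t-B$ which is correct whenever $|t-B|\ge\eta/2$.

Now bisect $[0,A]$ repeatedly, keeping the half indicated by the guess at the midpoint. Even if some guesses are wrong, $B$ stays within $\eta/2$ of the current interval. Once the interval has length at most $\eta$, output its midpoint.

\medskip
\emph{The norm oracle.} By increasing $K$ we may take it to be an integer. We approach $B$ from above, slowly enough that we never query a zero. Start with $t_0=A+1$, write $g_i=t_i-B$, and maintain the invariant $g_i\ge2^{-i}$.

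Apply Lemma~\ref{lem:query} with $t=t_i$ and $\eps=2^{-i-1}$. Then $|cZ(H)|$ is within a factor of $2$ of $g_i$, and in particular $Z(H)\ne0$. The oracle's answer on $H$, multiplied by our estimate of $|c|$, is a rational $N$ within a factor of $4K$ of $g_i$. Let $s_i$ be the largest number of the form $2^\ell$, $\ell\in\mathbb Z$, that is at most $N/(8K)$. Then
\[
\frac{g_i}{64K^2}\le s_i\le\frac{g_i}2 .
\]
Put $t_{i+1}=t_i-s_i$. The upper bound on $s_i$ preserves the invariant. The lower bound gives $g_{i+1}\le(1-1/(64K^2))\,g_i$, and it also shows that $t_0-t_i$ has only $O(i)$ binary places. Since $g_0\le A+1$, we can output $t_i$ for any $i\ge64K^2\ln((A+1)/\eta)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:real}]
Let $y$ be admissible, and suppose that we have either oracle. Let $G$ be a planar graph with $n$ vertices and edges $e_1,\dots,e_m$, and let $G_i$ be its spanning subgraph with edges $e_1,\dots,e_i$. Then $P(G_0)=q^n$. Suppose that $A=P(G_{i-1})\le q^n$ is known. If $A=0$, then $P(G)=0$. Otherwise apply Lemma~\ref{lem:search} to $G_i$ and $e_i$ with $\eta=1/3$, and round to the nearest integer. This gives $B$, and hence $P(G_i)=A-B$. So $P(G)$ is computed in polynomial time, and both problems are \#P-hard by Theorem~\ref{thm:vertigan}.

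It remains to treat $q=3$ and $y\in\{\omega,\omega^2\}$. These points are known to be tractable~\cite{JVW}, and we include the usual argument. Identify the spins with $\mathbb F_3$. Then $\mathrm{mon}(\sigma)\equiv|E|-Q(\sigma)\pmod 3$, where $Q(\sigma)=\sum_{uv\in E}(\sigma_u-\sigma_v)^2$. Symmetric Gaussian elimination over $\mathbb F_3$ brings $Q$ to the form $\sum_{i=1}^n\alpha_iz_i^2$ by an invertible change of variables, in polynomial time. Then
\[
\ZP(G;3,y)=y^{|E|}\prod_{i=1}^n\bigl(1+2y^{-\alpha_i}\bigr).\qedhere
\]
\end{proof}

\section{Further consequences}\label{sec:further}

For non-integer $q$ there is no integer to round to. As in~\cite{GGH}, we use instead the theorem of Kannan, Lenstra and Lov\'asz~\cite[Theorem 1.19]{KLL}. Suppose that the minimal polynomial over $\mathbb Z$ of an algebraic number has degree at most $d$ and coefficients of modulus at most $U$. The theorem computes this polynomial from an approximation accurate to $O(d^2+d\log U)$ binary places, in time polynomial in $d$ and $\log U$. We also use that polynomials over a fixed number field can be factored in polynomial time~\cite{Lenstra}.

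\begin{proof}[Proof of Theorem~\ref{thm:tutte}]
The exceptional points have already been treated, so let $y$ be any other non-real algebraic number. In the lemmas and in the definition of a scale, replace the rationals by the fixed real field $\mathbb Q(q)$. We write its elements in the basis of powers of $q$. Arithmetic and comparisons then take polynomial time, and $|\log|w||$ is polynomially bounded in the length of any $w\ne0$. There are four further changes.

\medskip
\emph{Gadgets.} For edge weights $w_e$, define $Z(G)=\sum_{S\subseteq E}q^{\kappa(S)}\prod_{e\in S}(w_e-1)$. For a gadget, let $q\mu$ be the contribution of the sets $S$ that connect the terminals, and let $q^2b$ be the contribution of the other sets. Define $a$ and $\lambda$ by~\eqref{eq:ab}. These quantities are polynomials in $q$ and the weights, and for integer $q\ge3$ they agree with the earlier ones. So the composition and substitution rules of Section~\ref{sec:pre} hold for all $q$. For the same reason, if $H$ is obtained by substituting a gadget for every edge $e$ of $G$, then
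\[
Z(H)=\sum_{S\subseteq E}q^{\kappa(S)}\prod_{e\in S}\mu_e\prod_{e\notin S}b_e .
\]
In Lemma~\ref{lem:limit}, the rescaled pairs $(\mu_e,b_e)$ are $(y_0^k-1,\,1)$ and $(-q,\,1-x_1^k)$. Their entries have modulus at most $q$ and are within $\rho^k$ of those of the edges they replace. The error bound therefore holds with an extra factor of $2^m$, which is harmless. The proof of Lemma~\ref{lem:greedy} uses only $q>2$.

\medskip
\emph{The last step of Lemma~\ref{lem:two}.} Integrality was used only after reaching $|y|=1$ and $h:=\re y=1-q/2$. As $y$ is non-real and $q>2$, we have $-1<h<0$. Hence $\re y^3-h=4h(h^2-1)>0$. If $y^3\ne1$, then $|f(y^3)|>1$ by~\eqref{eq:half}, so $X$ is large. If $y^3=1$, then $h=-1/2$ and $q=3$, which is the exceptional case.

\medskip
\emph{The hard problem.} A path with two edges of weight $0$ has $\mu=1$ and $b=q-2$. Substituting it for every edge of $G$ gives a basic graph with partition function
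\[
P^*(G)=\sum_{S\subseteq E}q^{\kappa(S)}(q-2)^{|E\setminus S|}=(q-2)^{|E|}\,\ZT\bigl(G;q,\tfrac1{q-2}\bigr).
\]
Computing $P^*$ on planar graphs is \#P-hard by Theorem~\ref{thm:vertigan}. Put $A=P^*(G\setminus e)$ and $B=P^*(G/e)$. Then $P^*(G)=(q-2)A+B$, and a termwise comparison gives $0<B\le A$. If $e$ has weight $w$ and every other edge is replaced by the path, the partition function is again~\eqref{eq:linear}. So Lemmas~\ref{lem:query} and~\ref{lem:search} hold, with this path in place of each edge of $G\setminus e$.

\medskip
\emph{Rounding.} Let $G$ have $n$ vertices and $m$ edges. Then $B$ is the value at $q$ of an integer polynomial of degree at most $n+m$, whose coefficients have absolute sum at most $4^m$. Fix a positive integer $D$ such that $Dq$ is an algebraic integer. Then $D^{n+m}B$ is an algebraic integer whose conjugates have modulus at most $2^{O(n+m)}$. So the minimal polynomial of $B$ has bounded degree and coefficients of modulus at most $2^{O(n+m)}$. Lemma~\ref{lem:search} and~\cite{KLL} give this polynomial, and factoring it gives its roots in $\mathbb Q(q)$. These roots have polynomial length, so distinct roots differ by at least $2^{-\mathrm{poly}(n+m)}$. One more call to Lemma~\ref{lem:search} identifies $B$ among them.

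\medskip
Inserting the edges one at a time now computes $P^*(G)$ exactly in polynomial time.
\end{proof}

\end{document}
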